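\documentclass[12pt, reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\numberwithin{equation}{section}

\newcommand{\nn}{{\bf{n}}}
\newcommand{\RR}{{\bf{R}}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Entire graphs flowing by powers of curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $F$ be a symmetric function of the principal curvatures
$\kappa=(\kappa_1,\dots,\kappa_n)$. Hypersurfaces
$M_t\subset\RR^{n+1}$ with position vector $z$ and unit normal $\nn$
{\it flow by $F$} if $z_t=F\,\nn$. We write $z=(x,y)$ with
$x\in\RR^n$ and take $M_t$ to be the graph $y=u(x,t)$. The normal
points up and convex functions have $\kappa_i\geq0$. The flow is then
\begin{equation}\label{e:flow}
  u_t=v\,F(\kappa)\,,\qquad\text{where } v=(1+|du|^2)^{1/2}\,.
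\end{equation}
The basic example is a power $F=H^\alpha$ of the mean curvature
$H=\dv(du/v)$; see \cite{S1}, \cite{S2}. This flow is parabolic where
$H>0$.

For $\alpha=1$, Ecker and Huisken proved in \cite{EH} that every
locally Lipschitz entire graph has a solution for all time, no matter
how it behaves at infinity. We extend this to the $H^\alpha$-flow:

\begin{Thm}\label{t:main}
Let $\alpha\geq1$. If the graph of $u_0\in C^2(\RR^n)$ has $H>0$, then
there exists
\[
  u\in C^\infty(\RR^n\times(0,\infty))\cap C^0(\RR^n\times[0,\infty))
\]
with $u(\cdot,0)=u_0$ whose graph has $H>0$ and flows by $H^\alpha$.
\end{Thm}

There is no convexity or growth assumption on $u_0$, and $H$ need not
be bounded above or away from zero. For each $\alpha<1$ the statement
is false in high dimensions (see Proposition \ref{p:ext} below).

Theorem \ref{t:main} rests on the following interior estimate. Here
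$B_R$ is the closed ball of radius $R$ about the origin in $\RR^n$.

\begin{Thm}\label{t:grad}
Given $\alpha\geq1$, there exists $C=C(n,\alpha)$ with the following
property. If the graph of a smooth function $u:B_R\times[0,T]\to\RR$
has $H>0$ and flows by $H^\alpha$, then
\begin{equation}\label{e:grad}
  \theta\,v(x,t)\leq\max_{B_R}v(\cdot,0)
  \quad\text{ and }\quad
  H^\alpha(x,t)\geq\theta\,\min_{B_R}H^\alpha(\cdot,0)\,,
\end{equation}
where $\theta=1-R^{-1}\left(|x|+C(1+t)\right)$.
\end{Thm}

The first inequality is the analog of theorem 2.1 in \cite{EH}. The
proof given there uses that the coordinates satisfy the heat equation
along mean curvature flow. For a speed of degree $\alpha\neq1$, the
linearized operator $L$ gives instead
\begin{equation}\label{e:drift}
  Lz=(1-\alpha)\,F\,\nn\,.
\end{equation}
A cutoff function in $x$ therefore produces an error of the size of
the speed, and the speed is not bounded a priori.

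The question of whether the methods of \cite{EH} extend to fully
nonlinear flows is stated in \cite{CDKL} and \cite{CD}. These papers
answer it for convex graphs flowing by powers of the Gauss curvature
and by the quotients $\sigma_k/\sigma_{k-1}$ of elementary symmetric
functions. See \cite{AS}, \cite{Ho}, and \cite{LL} for other speeds.
For the $H^\alpha$-flow, Franzen proved long time existence in
\cite{F} for strictly convex entire graphs, under a condition on the
oscillation of the normal at infinity. The closest result to Theorem
\ref{t:main} is due to Maurer, \cite{M}, who treated complete mean
convex graphs. The gradient estimates in \cite{CDKL}, \cite{LL}, and
\cite{M} are localized with the height $y$, for which the error from
\eqref{e:drift} carries a factor $1/v$. This requires $u$ to have
compact sublevel sets. We instead put a bounded function of the speed
into the cutoff, and the evolution of this function cancels the error.

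The same argument applies to other speeds and to arbitrary initial
graphs. Solutions are then taken in the viscosity sense of \cite{CIL}.

\begin{Thm}\label{t:gen}
Let $\alpha\geq1$ and let $f:\RR^n\to\RR$ be symmetric, concave,
nondecreasing in each variable, and positively homogeneous of degree
one. Set $F=(\max\{f,0\})^\alpha$. For every locally Lipschitz
$u_0:\RR^n\to\RR$, there is a continuous viscosity solution of
\eqref{e:flow} on $\RR^n\times[0,\infty)$ with $u(\cdot,0)=u_0$ and
with $du$ bounded on compact sets.
\end{Thm}

Examples of $f$ include $H$ and the sum of the $k$ smallest principal
curvatures. They also include $\sigma_k/\sigma_{k-1}$, which has
bounded gradient on its G{\aa}rding cone and extends to $\RR^n$ as the
infimum of its tangent planes.

In Section \ref{s:half}, we prove existence for every $\alpha>0$ and
with no sign condition on $H$, provided that the graph lies above a
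horizontal plane. We do not know whether this proviso can be dropped
there.

\vskip2mm
For $\alpha<1$, the flow can reach a plane in finite time, much as
solutions of the fast diffusion equation become extinct. Hence
$\alpha\geq1$ is exactly the range where Theorem \ref{t:main} holds in
all dimensions:

\begin{Pro}\label{p:ext}
If $0<\alpha<1-2/n$, then there is a smooth bounded $u_0$ with $H>0$
for which the conclusion of Theorem \ref{t:main} fails.
\end{Pro}

\begin{proof}
Set $k=\alpha/(1-\alpha)$ and $g=(1+|x|^2)^{-k}$. Then $2k+2<n$,
$g^{1/\alpha}=(1+|x|^2)^{-k-1}$, and
\[
  -\dv(dg)=2k\,\frac{n+(n-2k-2)|x|^2}{(1+|x|^2)^{k+2}}
  \geq2k\,(n-2k-2)\,g^{1/\alpha}\,.
\]
Also $|dg|\leq C$ and $|D^2g|\leq C\,g^{1/\alpha}$. It follows that
there are $c,s_0>0$ so that the graph of $-s\,g$ has
$H\geq c\,s\,g^{1/\alpha}$ whenever $0\leq s\leq s_0$. The solution of
$s'=-(c\,s)^\alpha$ with $s(0)=s_0$ reaches zero at a finite time $T$.
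On $[0,T]$, the function $u^-=-s(t)\,g$ satisfies
\[
  u^-_t=(c\,s)^\alpha g\leq v\,H^\alpha\,,
\]
so it is a subsolution.

Let $u_0=-s_0\,g$ and suppose that $u$ is as in Theorem \ref{t:main}.
Since $u_t>0$, we have $u^--u\leq s_0\,g$, which tends to zero at
infinity. A positive supremum of $u^--u-\epsilon t$ on
$\RR^n\times[0,T]$ would thus be attained, and the maximum principle
rules this out for $\epsilon>0$. Hence $u(\cdot,T)\geq0$.

On the other hand, the sphere of radius $r$ centered at $(x,r)$ lies
above the graph of $u_0$. At time $T$, its radius is
$(r^{1+\alpha}-(1+\alpha)n^\alpha T)^{1/(1+\alpha)}=r-o(1)$ as
$r\to\infty$. Comparison with these spheres gives $u(\cdot,T)\leq0$.
Thus $u(\cdot,T)=0$, contradicting $H>0$.
\end{proof}

\vskip2mm
We use $\nabla$ and $A$ for the covariant derivative and second
fundamental form of $M_t$, and $D$ for the Euclidean derivative. For a
smooth speed $F$ with $F_i=\partial F/\partial\kappa_i\geq0$, set
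$F^{ij}=\partial F/\partial A_{ij}$ and
\[
  L=\partial_t-F^{ij}\nabla_i\nabla_j\,,\quad
  S=\sum F_i\,,\quad
  Q=\sum F_i\,\kappa_i^2\,,\quad
  E=F-\sum F_i\,\kappa_i\,.
\]
Here $\partial_t$ is the derivative along the normal motion.

\section{Gradient estimates for positive speeds}

We will prove Theorem \ref{t:grad} for any smooth speed that
satisfies, along the solution and for some $\alpha,b\geq1$,
\begin{equation}\label{e:struct}
  F>0\,,\qquad S+|E|\leq b\,(1+F)\,,\qquad
  F^{1+1/\alpha}\leq b\,(1+Q)\,.
\end{equation}
When $F=H^\alpha$ and $H>0$, we have $S=n\alpha H^{\alpha-1}$,
$E=(1-\alpha)F$, and $Q\geq\alpha H^{\alpha+1}/n$. Thus
\eqref{e:struct} holds with $b=(n+1)\alpha$, and Theorem \ref{t:grad}
is a special case of the next proposition.

\begin{Pro}\label{p:grad}
Suppose that the graph of a smooth function $u:B_R\times[0,T]\to\RR$
flows by $F$ and that \eqref{e:struct} holds. If $w$ is either $1/v$
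or $F$, then
\begin{equation}\label{e:wlow}
  w(x,t)\geq\left(1-\frac{|x|+5\alpha b^2(1+t)}{R}\right)
  \min_{B_R}w(\cdot,0)\,.
\end{equation}
\end{Pro}

The idea is the following. Both choices of $w$ satisfy $Lw=Qw$, so it
suffices to find a cutoff $\phi$ with $L\phi<0$ (Lemma \ref{l:mp}).
Cutting off in $x$ costs a multiple of $1+F$. Where $F$ is large, the
term $QF$ in the equation for $F$ is at least of order
$F^{2+1/\alpha}$. The bounded function $(1+F)^{-1/\alpha}$ therefore
gains a multiple of $F$, and adding it to the cutoff covers the cost
(Lemma \ref{l:cut}).

The standard formulas $\nabla_i\nabla_jz=A_{ij}\nn$,
$\partial_t\nn=-\nabla F$, and
$\partial_tA^i_j=\nabla^i\nabla_jF+F(A^2)^i_j$, together with the
Codazzi equations, give (see, e.g., \cite{F})
\begin{equation}\label{e:evol}
  Lz=E\,\nn\,,\qquad LF=Q\,F\,,\qquad L(1/v)=Q/v\,.
\end{equation}
Consequently, if $\psi$ is a function on $\RR^{n+1}\times\RR$ and
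$e_i$ is an orthonormal frame on $M_t$, then
\begin{equation}\label{e:amb}
  L\psi=\psi_t+E\,\langle D\psi,\nn\rangle-F^{ij}D^2\psi(e_i,e_j)\,.
\end{equation}
From now on $\rho=(1+|x|^2)^{1/2}$, so that $|D\rho|\leq1$ and
$0\leq D^2\rho\leq I$.

\begin{Lem}\label{l:mp}
Let $w>0$ satisfy $Lw=Qw$ over $B_R\times[0,T]$. Suppose that $\phi$
is continuous, smooth where it is positive, and nonpositive over
$\partial B_R$. If $\phi/w$ attains a positive maximum at a point with
$t>0$, then $L\phi\geq Q\,\phi\geq0$ at this point.
\end{Lem}

\begin{proof}
Let $m$ be the maximum. The function $\phi-m\,w$ is nonpositive and
vanishes at the given point, which lies over the interior of $B_R$.
Hence $L\phi\geq m\,Lw=Q\,\phi$ there.
\end{proof}

\begin{Lem}\label{l:cut}
If \eqref{e:struct} holds, then $L\phi\leq-b^2$ for
\begin{equation}\label{e:cut}
  \phi=R-\rho-5b^2t-\alpha b^2\left(1-(1+F)^{-1/\alpha}\right).
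\end{equation}
\end{Lem}

\begin{proof}
By \eqref{e:amb} and \eqref{e:struct},
\begin{equation}\label{e:c1}
  -L\rho\leq|E|+S\leq b+b\,F\,.
\end{equation}
Set $q=1+1/\alpha$, so $1<q\leq2$. Bernoulli's inequality gives
\[
  \frac{F^{1+q}}{(1+F)^q}\geq F\left(1-\frac{q}{1+F}\right)\geq F-2\,.
\]
The function $(1+s)^{-1/\alpha}$ is convex in $s$. Using this,
\eqref{e:evol}, and $b\,Q\geq F^q-b$, we get
\begin{equation}\label{e:c2}
  \alpha b^2\,L\,(1+F)^{-1/\alpha}
  \leq-\frac{b^2\,Q\,F}{(1+F)^q}
  \leq\frac{b^2F-b\,F^{1+q}}{(1+F)^q}
  \leq b^2+2b-b\,F\,.
\end{equation}
The terms $b\,F$ cancel in the sum of \eqref{e:c1} and \eqref{e:c2}.
Since $b\geq1$, this leaves $L\phi\leq3b+b^2-5b^2\leq-b^2$.
\end{proof}

\begin{proof}
(of Proposition \ref{p:grad}.) Since $F>0$, the function in
\eqref{e:cut} satisfies
\begin{equation}\label{e:two}
  R-|x|-5\alpha b^2(1+t)\leq\phi\leq R-\rho\,.
\end{equation}
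In particular, $\phi<0$ over $\partial B_R$. By Lemmas \ref{l:mp} and
\ref{l:cut}, a positive maximum of $\phi/w$ can only occur at $t=0$.
Therefore $\phi/w\leq R/\min_{B_R}w(\cdot,0)$ everywhere, and the
lower bound in \eqref{e:two} gives \eqref{e:wlow}.
\end{proof}

Once the gradient is bounded, an upper bound for the speed follows by
a well-known device of Tso, \cite{T} (cf. \cite{EH} and \cite{F}):

\begin{Lem}\label{l:speed}
Suppose that the graph of a smooth function $u:B_1\times[0,T]\to\RR$
has $H>0$ and flows by $H^\alpha$. If $v\leq K$ and
$H(\cdot,0)\leq K$, then $H\leq C(n,\alpha,K)$ on
$B_{1/2}\times[0,T]$.
\end{Lem}

\begin{proof}
Set $a=\alpha H^{\alpha-1}$, $\mu=1/(2K)$, $w=1/v-\mu$, and
$\eta=1-|x|^2$. Then $\mu\leq w\leq1$ and $|\nabla w|\leq|A|$. By
\eqref{e:evol} and \eqref{e:amb},
\[
  Lw=a|A|^2(w+\mu)\qquad\text{and}\qquad L\eta\leq C\,a\,(1+|A|)\,.
\]
It suffices to bound $W=\eta^\alpha F/w$ at its maximum, and we may
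assume that this occurs at some $t>0$. There
$\nabla\log F=\nabla\log w-\alpha\nabla\log\eta$, so
\begin{align*}
  0\leq\frac{L\log W}{a}
  &=-\frac{\mu|A|^2}{w}+|\nabla\log F|^2-|\nabla\log w|^2
   +\frac{\alpha\,L\eta}{a\,\eta}+\alpha\,|\nabla\log\eta|^2\\
  &\leq-\mu\,|A|^2+C\left(\frac{|A|}{\eta}+\frac1{\eta^2}\right).
\end{align*}
Thus $\eta|A|\leq C$ at this point, and $W=(\eta H)^\alpha/w\leq C$.
\end{proof}

\section{Existence for entire graphs}\label{s:exist}

We will obtain the solutions in Theorems \ref{t:main} and \ref{t:gen}
as limits of periodic solutions of nondegenerate flows. These flows
have speeds
\begin{equation}\label{e:reg}
  F=\Phi(h(\kappa))\,,
\end{equation}
where $h:\RR^n\to\RR$ is smooth, symmetric, and concave, each
$h_i=\partial h/\partial\kappa_i$ lies between two positive constants,
and $\Phi$ is smooth with $\Phi'>0$.

We recall three standard interior estimates for smooth solutions of
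uniformly elliptic and uniformly parabolic equations.
\begin{enumerate}
\item[(a)] Suppose that $u_t=G(du,D^2u)$, where $G(p,X)$ is smooth
with $|G|+|G_p|\leq C(1+|X|)$. Then a bound for $du$ gives a H\"older
bound for $du$ (\cite{L}, chapter XIV).
\item[(b)] Suppose that $G(D^2u,x)=g(x)$, where $G$ is concave in $X$,
$G(0,x)=0$, and $|G(X,x)-G(X,x')|\leq C|x-x'|^\beta|X|$. Then bounds
for $u$ and $g$ give $W^{2,p}$ bounds for $u$ for every $p<\infty$. A
H\"older bound for $g$ gives in addition a H\"older bound for $D^2u$
(\cite{CC}, theorems 7.1 and 8.1).
\item[(c)] Suppose that $w_t=a^{ij}w_{ij}+b^iw_i$, where the $b^i$ are
bounded in $L^p$ of space-time for some $p>n+2$. Then a bound for $w$
gives a H\"older bound for $w$ (the Krylov--Safonov estimate with
unbounded drift, see \cite{LU}).
\end{enumerate}

\begin{Lem}\label{l:reg}
Suppose that the graph of a smooth function $u$ flows by \eqref{e:reg}
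in a space-time cylinder. If $v\leq K$ and $h(\kappa)$ lies in a
compact interval $J$ in the domain of $\Phi$, then all derivatives of
$u$ satisfy interior bounds depending only on $n$, $K$, $J$, $h$,
$\Phi$, and the distance to the parabolic boundary.
\end{Lem}

\begin{proof}
Changing $\Phi$ away from $J$, we can assume that it is defined on
$\RR$ with $\Phi'$ between two positive constants. Regard $h$ as a
smooth concave function of symmetric matrices and set
$\gamma=(I+du\otimes du)^{-1/2}$. Equation \eqref{e:flow} becomes
\[
  u_t=G(du,D^2u)=v\,\Phi\left(h(v^{-1}\gamma\,D^2u\,\gamma)\right).
\]
This is uniformly parabolic, $u_t$ is bounded, and (a) gives a
H\"older bound for $du$. Hence (b) applies at each fixed time to
\begin{equation}\label{e:ell}
  h(v^{-1}\gamma\,D^2u\,\gamma)-h(0)=\Phi^{-1}(u_t/v)-h(0)
\end{equation}
and bounds $D^2u(\cdot,t)$ in every $L^p$, uniformly in $t$. The
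function $u_t$ solves the linearized equation, whose drift $G_p$ is
now bounded in every $L^p$. By (c), $u_t$ is H\"older bounded. A
second application of (b) to \eqref{e:ell} gives a H\"older bound for
$D^2u$ in $x$, and interpolation with the bound for $u_t$ gives one in
$t$. Schauder theory then bounds the higher derivatives.
\end{proof}

\begin{Lem}\label{l:torus}
In \eqref{e:reg}, let $\Phi$ be defined on $\RR$ with
$\Phi(+\infty)=+\infty$. Assume that either $\Phi>0$ or
$\Phi(-\infty)=-\infty$. Then every smooth function on $\RR^n$ which
is periodic in each variable is the initial value of a smooth periodic
solution on $\RR^n\times[0,\infty)$.
\end{Lem}

\begin{proof}
The equation is strictly parabolic on a torus, so a solution exists
for a short time. Since $u_t$ and the directional derivatives of $u$
solve the linearized equation, the maximum principle bounds $|u_t|$
and $|du|$ by their initial maxima. Thus $|F|\leq|u_t|$ is bounded. If
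$\Phi>0$, then $LF\geq0$ also gives $F\geq\min F(\cdot,0)$. In both
cases $h(\kappa)$ stays in a fixed compact interval, so the solution
continues for all time by Lemma \ref{l:reg}.
\end{proof}

Shrinking spheres control the height in the usual way:

\begin{Lem}\label{l:sphere}
Let $F:\RR^n\to\RR$ be nondecreasing in each variable with
$|F(s,\dots,s)|\leq b\,(1+|s|^\alpha)$ for some $\alpha,b>0$. There
exists $c=c(\alpha,b)>0$ so that every smooth entire solution of
\eqref{e:flow} satisfies
\begin{equation}\label{e:sphere}
  \min_{|x'-x|\leq r}u(x',t)-2r\leq u(x,t+\tau)
  \leq\max_{|x'-x|\leq r}u(x',t)+2r
\end{equation}
for $0\leq\tau\leq c\,\min\{r,r^{1+\alpha}\}$.
\end{Lem}

\begin{proof}
Take the ball of radius $r$ centered over $x$ at the height on the
right of \eqref{e:sphere}. It lies strictly above $M_t$. Let its
radius decrease at the constant rate $1+b\,(1+(2/r)^\alpha)$. For $c$
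small, the radius stays above $r/2$ for the stated time. At a first
point of contact, the graph would have $\kappa_i\leq2/r$ for all $i$
and speed at least this rate, which is impossible. This gives the
upper bound, and a ball below the graph gives the lower bound.
\end{proof}

\begin{proof}
(of Theorem \ref{t:gen}.) We first regularize the speed. The function
$f$ is Lipschitz, since it is finite, concave, and homogeneous. Choose
$\Lambda$ with $\sum f_i\leq\Lambda$ almost everywhere. For small
$\epsilon>0$, let $\chi$ be a radial mollifier supported in
$B_\epsilon$ and set
\[
  h=f*\chi+\epsilon\sum\kappa_i\,.
\]
If $f=H$, we simply take $h=H$. Then $h$ is as in \eqref{e:reg}, and
Euler's identity for $f$ gives
\begin{equation}\label{e:h}
  \sum h_i\leq\Lambda+1\qquad\text{and}\qquad
  \Big|h-\sum h_i\,\kappa_i\Big|\leq\Lambda\,\epsilon\leq\frac12\,.
\end{equation}
Choose a smooth convex $\Phi:\RR\to(0,\infty)$ with $\Phi'>0$ and
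$\Phi(s)=s^\alpha$ for $s\geq\epsilon$. The speeds
$F_\epsilon=\Phi(h)$ converge locally uniformly to
$(\max\{f,0\})^\alpha$ as $\epsilon\to0$.

We claim that $F_\epsilon$ satisfies \eqref{e:struct} with $b$
independent of $\epsilon$. For $s\leq1$, we have $\Phi\leq1$ and
$\Phi'\leq\alpha$. For $s\leq0$, convexity gives
$|s|\,\Phi'(s)\leq\Phi(0)\leq1$. For $s\geq1$, we have
$\Phi'\leq s\,\Phi'=\alpha\,\Phi$. Altogether,
\[
  (1+|s|)\,\Phi'(s)\leq2\alpha\,(1+\Phi(s))\,.
\]
Combined with \eqref{e:h}, this gives the bound for $S+|E|$. The last
inequality in \eqref{e:struct} is trivial where $h\leq1$. Where
$h\geq1$, the Cauchy--Schwarz inequality and \eqref{e:h} give
\[
  Q=\Phi'(h)\sum h_i\,\kappa_i^2
  \geq\Phi'(h)\,\frac{\left(\sum h_i\,\kappa_i\right)^2}{\sum h_i}
  \geq\frac{\alpha\,h^{\alpha+1}}{4(\Lambda+1)}
  =\frac{\alpha\,F_\epsilon^{1+1/\alpha}}{4(\Lambda+1)}\,.
\]
This proves the claim. By \eqref{e:h}, the hypothesis of Lemma
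\ref{l:sphere} also holds uniformly in $\epsilon$.

Next choose a smooth periodic function which agrees on
$B_{1/\epsilon}$ with the mollification of $u_0$ at scale $\epsilon$.
Let $u^\epsilon$ be its flow by $F_\epsilon$, given by Lemma
\ref{l:torus}. Fix $r$ and $T$ and set $R=2r+10\alpha b^2(1+T)$.
Proposition \ref{p:grad}, applied to $u^\epsilon$, gives on
$B_r\times[0,T]$ that
\begin{equation}\label{e:unif}
  v\leq2\max_{B_R}v(\cdot,0)\qquad\text{and}\qquad
  F_\epsilon\geq\frac12\min_{B_R}F_\epsilon(\cdot,0)\,.
\end{equation}
For small $\epsilon$, the right side of the first inequality is
bounded in terms of the Lipschitz constant of $u_0$ on $B_{R+1}$.
Thus $du^\epsilon$ is bounded on compact sets, uniformly as
$\epsilon\to0$. By Lemma \ref{l:sphere}, the $u^\epsilon$ are then
locally bounded and locally equicontinuous on
$\RR^n\times[0,\infty)$. A subsequence converges locally uniformly to
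a function $u$ with $u(\cdot,0)=u_0$ and with $du$ bounded on compact
sets. Viscosity solutions are stable under locally uniform convergence
of the solutions and the equations (\cite{CIL}, section 6), so $u$
solves \eqref{e:flow}.
\end{proof}

\begin{proof}
(of Theorem \ref{t:main}.) Use the construction above with $f=h=H$.
Now $u^\epsilon(\cdot,0)\to u_0$ in $C^2$ on compact sets. Since the
graph of $u_0$ has $H>0$, the second inequality in \eqref{e:unif}
gives $F_\epsilon\geq c>0$ on $B_r\times[0,T]$ for all small
$\epsilon$, with $c$ independent of $\epsilon$. As
$\Phi\leq\epsilon^\alpha$ on $(-\infty,\epsilon]$, it follows for
small $\epsilon$ that the graph of $u^\epsilon$ over this cylinder has
$H\geq c^{1/\alpha}$ and flows exactly by $H^\alpha$.

Since $r$ is arbitrary, we can apply Lemma \ref{l:speed} on any unit
ball to bound $H$ from above on compact sets. Lemma \ref{l:reg}, with
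$\Phi(s)=s^\alpha$ on $(0,\infty)$, now bounds all derivatives of
$u^\epsilon$ on compact subsets of $\RR^n\times(0,\infty)$, uniformly
as $\epsilon\to0$. Hence the limit $u$ is smooth for $t>0$, has $H>0$,
and flows by $H^\alpha$.
\end{proof}

\section{Graphs in a half-space}\label{s:half}

Lemma \ref{l:cut} needs the speed to be positive. When the graph lies
above a plane, we can do without this and can allow every power:

\begin{Thm}\label{t:half}
Let $\alpha>0$ and $F=|H|^{\alpha-1}H$. Suppose that $u_0\geq0$ is
locally Lipschitz on $\RR^n$, or just continuous if $\alpha\leq1$.
Then there is a continuous viscosity solution of \eqref{e:flow} on
$\RR^n\times[0,\infty)$ with $u(\cdot,0)=u_0$ and with $du$ bounded on
compact subsets of $\RR^n\times(0,\infty)$.
\end{Thm}

We will work with the regularized speeds
\begin{equation}\label{e:odd}
  F=\Phi(H)=(H^2+\epsilon^2)^{(\alpha-1)/2}\,H\,,
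  \qquad0<\epsilon\leq1\,.
\end{equation}
Set $a=\Phi'(H)$ and $b=\sqrt n\,\max\{1,1/\alpha\}$. Then
$Q=a|A|^2$, and differentiating \eqref{e:odd} gives
\begin{equation}\label{e:odd2}
  a\geq\min\{1,\alpha\}\,(H^2+\epsilon^2)^{(\alpha-1)/2}
  \qquad\text{and}\qquad|E|\leq b\,a\,|A|\,.
\end{equation}

\begin{Pro}\label{p:half}
There exists $C=C(n,\alpha)$ with the following property. If the graph
of a smooth function $u\geq0$ flows by \eqref{e:odd} on
$B_{16bN}\times[0,T]$ and $1+u(0,T)\leq N$, then
\begin{equation}\label{e:half1}
  \log v(0,T)\leq C\,N+\log\max_{B_{16bN}}v(\cdot,0)\,.
\end{equation}
If $\alpha\leq1$, then also
\begin{equation}\label{e:half2}
  \log v(0,T)\leq C\,N\,(1+N/T)^{1/\alpha}\,.
\end{equation}
\end{Pro}

The cutoff below depends on the height, as in Korevaar's argument in
\cite{K}. Its level sets are nearly horizontal, which makes the error
from \eqref{e:drift} small where the graph is steep. For
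\eqref{e:half2}, it also vanishes at $t=0$. This is how Colding and
Minicozzi removed the dependence on the initial gradient for mean
curvature flow in \cite{CM}.

\begin{proof}
Set $\delta=1/(8b)$ and $\psi=\sigma(t)-y-\delta\rho$, where
$\sigma=2N$ for \eqref{e:half1} and $\sigma=2Nt/T$ for
\eqref{e:half2}. On the graph we have $\psi\leq2N$, with $\psi<0$ over
$\partial B_{16bN}$ and $\psi\geq N$ over $(0,T)$. Let
$\phi=(\max\{\psi,0\})^p$ for some $p\geq4nN$.

Suppose that $\phi\,v$ attains its maximum at a point where $t>0$ and
$v\geq1/\delta$. At this point, set $\lambda=p/\psi\geq2n$ and note
that $|\nabla\psi|\geq(1-\delta^2)^{1/2}-\delta\geq3/4$. Dividing the
inequality in Lemma \ref{l:mp} by $\phi$ gives
\[
  \lambda\,L\psi\geq
  a\left(\frac{p-1}{p}\,\lambda^2\,|\nabla\psi|^2+|A|^2\right)
  \geq a\left(\frac{\lambda^2}4+|A|^2\right).
\]
Since $|\langle D\psi,\nn\rangle|\leq1/v+\delta\leq2\delta$, we get
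from \eqref{e:amb} and \eqref{e:odd2} that
\[
  \lambda\,L\psi\leq\lambda\,\sigma'
  +a\left(\frac{\lambda|A|}4+\frac{n\lambda}8\right)
  \leq\lambda\,\sigma'
  +a\left(\frac{3\lambda^2}{32}+\frac{|A|^2}2\right).
\]
Combining these two inequalities yields
\begin{equation}\label{e:key}
  8\,\lambda\,\sigma'\geq a\,(\lambda^2+|A|^2)\,.
\end{equation}

When $\sigma$ is constant, \eqref{e:key} is impossible and we take
$p=4nN$. The maximum of $\phi\,v$ then occurs at $t=0$ or where
$v<8b$, so
\[
  N^p\,v(0,T)\leq(2N)^p\,\max\Big\{8b,\ \max_{B_{16bN}}v(\cdot,0)\Big\}\,.
\]
This gives \eqref{e:half1}.

Now let $\alpha\leq1$ and $\sigma=2Nt/T$. Since
$H^2+\epsilon^2\leq n\,(\lambda^2+|A|^2)$, \eqref{e:odd2} and
\eqref{e:key} give $2N/T\geq c\,\lambda^\alpha\geq c\,(p/2N)^\alpha$
for some $c=c(n,\alpha)>0$. This is impossible if
$p=C\,N\,(1+N/T)^{1/\alpha}$ with $C$ large. As $\phi=0$ at $t=0$, we
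conclude that $v(0,T)\leq8b\,2^p$, which gives \eqref{e:half2}.
\end{proof}

\begin{proof}
(of Theorem \ref{t:half}.) Choose a smooth nonnegative periodic
function which agrees on $B_{1/\epsilon}$ with the mollification of
$u_0$ at scale $\epsilon$. Let $u^\epsilon$ be its flow by
\eqref{e:odd}, given by Lemma \ref{l:torus}. Constants are solutions,
so $u^\epsilon\geq0$.

The hypothesis of Lemma \ref{l:sphere} holds uniformly in $\epsilon$.
Applied with large $r$, the lemma bounds $u^\epsilon$ on compact sets.
Applied with small $r$, it shows that $u^\epsilon(\cdot,t)\to u_0$
locally uniformly as $(\epsilon,t)\to(0,0)$. Proposition \ref{p:half},
centered at any point, then bounds $du^\epsilon$ on compact subsets of
$\RR^n\times(0,\infty)$, uniformly as $\epsilon\to0$. Here we use
\eqref{e:half1} if $\alpha>1$ and \eqref{e:half2} if $\alpha\leq1$.
Lemma \ref{l:sphere} now gives equicontinuity in time on these sets.
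As in Section \ref{s:exist}, a subsequence converges locally uniformly
to the desired solution.
\end{proof}

\end{document}
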